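\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}
\title{Inverse scattering transform and a Liouville theorem for the soliton solutions
of the focusing Kundu-Eckhaus equation with nonvanishing boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing Kundu-Eckhaus (KE) equation with nonzero boundary conditions
(NZBCs), making no assumption on the number or the order of the discrete eigenvalues
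or on spectral singularities. The distance of a solution from the background is
measured by its area $\A(t)$, the $L^1$ norm of its intensity defect and its
gauge-covariant derivative. The results consist of four parts.
(I) If the reflection coefficient is nonzero somewhere on the branch cut, the area
grows at least linearly in one time direction, at an explicit rate.
(II) If it is nonzero somewhere on the real axis, the area grows at least like
$|t|^{1/2}$ in both time directions.
(III) For data with a finite first moment, the solutions of bounded area are exactly
the soliton solutions with finitely many poles of arbitrary orders. Every other
solution has area at least $c|t|^{1/2}$ for all large times of one sign.
(IV) The exponent $1/2$ is optimal.
\end{abstract}
\end{frontmatter}

\section{Introduction}

By a gauge transformation of the nonlinear Schr\"odinger (NLS) equation, Kundu
\cite{Kundu} obtained the integrable model
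\begin{equation}\label{KE}
i\hat q_t+\tfrac12\hat q_{xx}+|\hat q|^2\hat q+2\beta^2|\hat q|^4\hat q
-2i\beta(|\hat q|^2)_x\hat q=0,\qquad \beta\in\R,
\end{equation}
now called the focusing KE equation.

For the focusing NLS equation with NZBCs, the inverse scattering transform was
developed by Biondini and Kova\v{c}i\v{c} \cite{BK}. It was extended to double poles
in \cite{PB} and to arbitrary spectral singularities in \cite{BMi}. For \eqref{KE},
simple poles were treated in \cite{WF}. Yang, Tian and Li \cite{YTL}, whose paper is
our starting point, solved the reflectionless Riemann-Hilbert (RH) problem with simple
and double poles; see also \cite{GX}. They later gave formulas for NLS solutions with
poles of any order \cite{YTL2}. In all these soliton formulas, the absence of
reflection is a hypothesis. When reflection is present, Biondini and Fagerstrom
\cite{BF} traced modulational instability to the exponential growth of the jump on the
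branch cut. Long-time asymptotics were then found in \cite{BMa,BLM,ZGW} for the NLS
equation and in \cite{WGW} for \eqref{KE}, for rapidly decaying perturbations and
under restrictions on the discrete spectrum.

We ask whether the soliton solutions can be recognized from their dynamics alone.
Liouville theorems of this kind are known for KdV-type equations on the zero
background \cite{MM,Fr}; in the integrable cases Friederich \cite{Fr} derives them
from soliton resolution. We know of no such theorem for \eqref{KE} or for the focusing
NLS equation with NZBCs. Three difficulties arise for general data.
(I) The scattering data are merely continuous, so contours cannot be deformed.
(II) Eigenvalues may be multiple and may accumulate at the continuous spectrum.
(III) The conserved energy is indefinite, and the Jost functions have no bound that is
uniform in time.
We avoid asymptotic analysis altogether and control the Jost functions by a single
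quantity, the area. The main result, Theorem \ref{main}, says that the solutions of
\cite{YTL} with poles off the continuous spectrum, together with their analogues of
all orders, have bounded area. It also says that they are the only solutions with a
finite first moment whose area is $o(|t|^{1/2})$.

Fix $q_0>0$ and let $q$ solve
\begin{equation}\label{NLS}
iq_t+\tfrac12q_{xx}+\rho q=0,\qquad \rho=|q|^2-q_0^2,\qquad
\lim_{x\to\pm\infty}q=q_\pm,\quad |q_\pm|=q_0 .
\end{equation}
By local conservation of mass there is a real $\chi$ with $\chi_x=2\beta|q|^2$ and
$\chi_t=-2\beta\im(q^*q_x)$. Substitution shows that $\hat q=qe^{i(\chi+q_0^2t)}$
solves \eqref{KE}. This transformation is invertible up to a constant phase
\cite{Kundu}, and as in \cite{YTL} the NZBCs are imposed on $q$. The Lax pair is
\begin{equation}\label{Lax}
\begin{gathered}
\psi_x=X\psi,\qquad \psi_t=T\psi,\\
X=-ik\sigma_3+Q,\qquad T=kX+\tfrac i2\sigma_3(\rho\I+Q_x),
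\end{gathered}
\end{equation}
and we use the matrices
\[
Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The asterisk denotes entrywise conjugation and $\dagger$ the adjoint. If $\psi$ solves
\eqref{Lax} at $k$, then $\sigma\psi^*$ solves it at $k^*$. The \emph{area} of the
solution is
\begin{equation}\label{area}
\A(t)=\int_\R h(x,t)\,dx,\qquad h=\big(\rho^2+|q_x|^2\big)^{1/2}.
\end{equation}

\begin{rem}
In terms of the KE field,
$h^2=(|\hat q|^2-q_0^2)^2+\big|\hat q_x-2i\beta|\hat q|^2\hat q\big|^2$.
Thus every result below is a statement about \eqref{KE}, for every $\beta\in\R$.
\end{rem}

The paper is organized as follows. Section 2 sets up the direct problem and bounds the
Jost functions by the area. Section 3 proves the two lower bounds for the area.
Section 4 treats poles of arbitrary order and proves the Liouville theorem. Section 5
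shows that its exponent is optimal, and Section 6 discusses what remains open.

\section{Direct scattering problem without spectral assumptions}

\subsection{Admissible solutions and the spectral domain}

\begin{defn}
A smooth solution of \eqref{NLS} on $\R^2$ is \emph{admissible} if $q\to q_\pm$ and
$q_x\to0$ as $x\to\pm\infty$, locally uniformly in $t$, and if
$q-q_\pm\in L^1(\R_\pm)$ and $q_x\in L^1(\R)$ for each $t$.
\end{defn}

An admissible solution has finite area at each time. We take the solution as given;
for global existence see \cite{At}. Where stated, we also use one of the conditions
\begin{gather}
\int_{\R_\pm}|x|\,|q(x,0)-q_\pm|\,dx<\infty,\label{moment}\\
|q(x,0)-q_\pm|\le Ce^{-\epsilon|x|}\quad(\pm x\ge0)\quad
\text{for some }\epsilon>0.\label{expo}
\end{gather}

Let $\Omega=\{\im k>0\}\setminus i(0,q_0]$. The branch
$\lambda=(k^2+q_0^2)^{1/2}\sim k$ maps $\Omega$ conformally onto $\{\im\lambda>0\}$.
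The uniformization variable $z=k+\lambda$ maps it onto $\{\im z>0,\ |z|>q_0\}$. We
label boundary points by $\lambda\in\R$, so the two banks of the cut are distinct. Let
$\Sigma$ be the boundary without the branch point $\lambda=0$. It consists of the real
$k$-axis, with $k=0$ counted twice, and the banks
\[
\Gamma_\pm=\Big\{k=iy,\ \lambda=\mp\sqrt{q_0^2-y^2}:\ 0<y<q_0\Big\}.
\]

\subsection{Jost functions and scattering coefficients}

Put $\theta=\lambda(x+kt)$. The limits $X_\pm=-ik\sigma_3+Q_\pm$ of $X$ have the
eigenvectors
\[
f_\pm=(1,\,-iq_\pm^*/z)^{\top},\qquad e_\pm=(-iq_\pm/z,\,1)^{\top},\qquad
\det(f_\pm,e_\pm)=2\lambda/z,
\]
with eigenvalues $-i\lambda$ and $i\lambda$ respectively. The next proposition is
standard \cite{BK}.

\begin{prop}\label{jost}
Let $q$ be admissible. For $k\in\Omega\cup\Sigma$ there are solutions
$\psi_\pm=e^{\pm i\theta}\mu_\pm$ of \eqref{Lax} with $\mu_+\to e_+$ as $x\to+\infty$
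and $\mu_-\to f_-$ as $x\to-\infty$. They are analytic in $\Omega$ and continuous on
$\Omega\cup\Sigma$. Under \eqref{moment} they extend continuously to $\lambda=0$ as
nonzero solutions. Under \eqref{expo} they extend analytically to all $z\neq0$ with
$\im\lambda>-\epsilon/2$.
\end{prop}

\begin{proof}
At $t=0$ define $\mu_+$ by
\[
\mu_+(x)=e_+-\int_x^\infty e^{(x-y)(X_+-i\lambda)}\,(Q(y)-Q_+)\,\mu_+(y)\,dy .
\]
Since $e^{sX_+}=\cos(\lambda s)\I+\lambda^{-1}\sin(\lambda s)X_+$, the exponential has
norm at most
\[
\big(1+\|X_+\|\min\{y-x,|\lambda|^{-1}\}\big)\,e^{2(y-x)\max\{0,-\im\lambda\}}.
\]
Hence the Neumann series converges locally uniformly in each of the three cases.

Let $\Phi(x,t,k)$ be the matrix solution of \eqref{Lax} with $\Phi(0,0,k)=\I$. It is
entire in $k$, and we set $\psi_+=\Phi\,\psi_+(0,0,k)$ for all $t$. Then
$\partial_t\mu_+=(T-i\lambda k)\mu_+$. As $x\to+\infty$, we have $T\to kX_+$ locally
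uniformly in $t$, and $(kX_+-i\lambda k)e_+=0$. So $\mu_+\to e_+$ for every $t$. The
proof for $\mu_-$ is the same.
\end{proof}

On $\Sigma$ there is also a solution $\tilde\psi_+$ with
$e^{i\theta}\tilde\psi_+\to f_+$ as $x\to+\infty$, namely
\begin{equation}\label{tilde}
\tilde\psi_+=\sigma\psi_+^*\quad(k\in\R),\qquad
\tilde\psi_+(k,\lambda)=\frac{q_+^*}{iz}\,\psi_+(k,-\lambda)\quad(k\in\Gamma_\pm).
\end{equation}
Since $\det(\tilde\psi_+,\psi_+)=2\lambda/z\ne0$, a solution on $\Sigma$ is determined
by its asymptotics at $+\infty$, and
\begin{equation}\label{scat}
\psi_-=a\tilde\psi_++b\psi_+,\qquad
a=\frac z{2\lambda}\det(\psi_-,\psi_+),\qquad
b=\frac z{2\lambda}\det(\tilde\psi_+,\psi_-).
\end{equation}
The coefficients $a$ and $b$ do not depend on $(x,t)$ and are continuous on $\Sigma$.
Moreover, $a$ is analytic in $\Omega$ and continuous on $\Omega\cup\Sigma$. In the
notation of \cite{YTL}, $a=s_{22}$ and $b=-s_{21}$. We call $q$ \emph{reflectionless}
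if $b\equiv0$ on $\Sigma$.

\subsection{Estimates in terms of the area}

As $X^2=-(k^2+|q|^2)\I$, every solution $\xi$ of $\xi_x=X\xi$ satisfies
$\xi_{xx}=(V-\lambda^2)\xi$ with $V=Q_x-\rho\I$. Note that $V^\dagger V=h^2\I$. Put
$\Pi_\pm=\frac12\big(\I\pm X/(i\lambda)\big)$ and $\xi^\pm=\Pi_\pm\xi$. Then
\begin{equation}\label{split}
\xi=\xi^++\xi^-,\qquad \xi_x=i\lambda(\xi^+-\xi^-),\qquad
\xi^\pm_x=\pm i\lambda\xi^\pm\pm\frac{V\xi}{2i\lambda}.
\end{equation}
In particular $G=\Pi_+\mu_+$, $H=\Pi_-\mu_+$ and $K=\Pi_+\mu_-$ satisfy
\begin{equation}\label{GHK}
G_x=\frac{V\mu_+}{2i\lambda},\qquad
H_x=-2i\lambda H-\frac{V\mu_+}{2i\lambda},\qquad
K_x=2i\lambda K+\frac{V\mu_-}{2i\lambda}.
\end{equation}

\begin{prop}\label{bound}
For $k\in\Omega\cup\Sigma$,
\begin{equation}\label{mubound}
|\mu_+|\le2\exp\Big(\frac1{2|\lambda|}\int_x^\infty h\,dy\Big),\qquad
|\mu_-|\le2\exp\Big(\frac1{2|\lambda|}\int_{-\infty}^xh\,dy\Big).
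\end{equation}
For real $k$ one has $|\mu_\pm|\le2$. For fixed $t$ and $k\to\infty$,
\[
\mu_+=e_++O(1/k),\qquad \mu_-=f_-+O(1/k),\qquad a=1+O(1/k).
\]
\end{prop}

\begin{proof}
By \eqref{GHK} and $\im\lambda\ge0$,
\[
-\partial_x\big(|G|^2+|H|^2\big)\le\frac h{|\lambda|}|G-H|\,|G+H|
\le\frac h{|\lambda|}\big(|G|^2+|H|^2\big).
\]
As $x\to+\infty$ we have $G\to e_+$ and $H\to0$. Also $|e_+|^2\le2$ and
$|\mu_+|^2\le2(|G|^2+|H|^2)$. This gives the first bound in \eqref{mubound}.
Integrating \eqref{GHK} from $+\infty$ then gives $|G-e_+|+|H|=O(1/k)$. For real $k$
the matrix $X$ is skew-Hermitian, so $|\mu_+|=|e_+|$. The function $\mu_-$ is treated
in the same way, and the claim for $a$ follows from \eqref{scat}.
\end{proof}

\section{Growth of the area in the presence of reflection}

\subsection{Reflection on the branch cut}

The next theorem turns the exponential growth observed in \cite{BF} into a lower bound
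for the solution itself.

\begin{thm}\label{cut}
Let $q$ be admissible, and suppose that $b\ne0$ at the point $k=iy$ of $\Gamma_\pm$.
Then for $\pm t\ge0$,
\begin{equation}\label{linear}
\A(t)\ge4y(q_0^2-y^2)\,|t|+2|\lambda|\log\frac{|\lambda b|}{2q_0}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{tilde} and \eqref{scat},
\[
b=\frac{q_+^*}{2i\lambda}\,e^{-2i\theta}
\det\big(\mu_+(k,-\lambda),\mu_-(k,\lambda)\big).
\]
Here $|e^{-2i\theta}|=e^{2\lambda yt}=e^{-2y|\lambda||t|}$. Hence \eqref{mubound} gives
\[
|b|\le\frac{2q_0}{|\lambda|}\exp\Big(-2y|\lambda||t|+\frac{\A(t)}{2|\lambda|}\Big).
\]
Taking logarithms and using $\lambda^2=q_0^2-y^2$ yields \eqref{linear}.
\end{proof}

\subsection{Reflection on the real axis}

On the real axis $e^{2i\theta}$ has modulus one, so a size comparison gives nothing.
We rescale at a stationary point of $\theta$, as in the steepest descent method
\cite{DZ}, but take weak limits instead of constructing a parametrix. We need the
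following elementary fact.

\begin{prop}\label{weak}
Let $F_n$ be continuous on $\{\im\kappa\ge0,\ |\kappa|<R_n\}$ and analytic in the
interior, where $R_n\to\infty$. Suppose that $F_n$ is uniformly bounded, for large $n$,
on each compact subset of $\{\im\kappa\ge0\}$. Then $F_n\to0$ pointwise in
$\{\im\kappa>0\}$ if and only if $F_n\to0$ weakly in $L^2_{\rm loc}(\R)$.
\end{prop}

\begin{proof}
For $\varphi\in C_c^\infty(\C)$ and large $n$, Stokes' formula gives
\[
\int_\R F_n\varphi\,d\kappa=2i\iint_{\im\kappa>0}F_n\,\bar\partial\varphi\,d^2\kappa .
\]
Pointwise convergence therefore implies weak convergence, by dominated convergence and
the density of test functions. Conversely, assume weak convergence. Let $F$ be a
locally uniform subsequential limit in $\{\im\kappa>0\}$, extended by zero to $\C$. The
formula shows that $\bar\partial F=0$ in the sense of distributions on $\C$. So $F$ is
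entire and vanishes in the lower half-plane, whence $F=0$. Montel's theorem completes
the proof.
\end{proof}

\begin{thm}\label{real}
Let $q$ be admissible, and suppose that $b$ does not vanish identically on the real
axis. Then
\[
\liminf_{|t|\to\infty}|t|^{-1/2}\A(t)>0 .
\]
\end{thm}

\begin{proof}
Since $a$ is analytic in $\Omega$ and tends to $1$ at infinity, it cannot vanish on an
interval. So there is a compact interval $J\subset\R\setminus\{0\}$ of positive length
on which $ab\ne0$. Suppose that $\A(t_n)=o(s_n)$, where $s_n=|t_n|^{1/2}\to\infty$. We
may assume that all $t_n$ have the same sign. We shall show that $a$ has a zero in $J$.

\emph{Step 1: an interval of small area.} We have
\begin{equation}\label{phase}
\partial_k\theta=\frac k\lambda\big(x-v(k)t\big),\qquad v(k)=-2k-\frac{q_0^2}k .
\end{equation}
Choose $L_n\to\infty$ so slowly that $L_n(1+\A(t_n))/s_n\to0$, and put $\ell_n=L_ns_n$.
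The interval $t_nv(J)$ has length $|v(J)|s_n^2$ with $|v(J)|>0$. It therefore contains
at least $cs_n/L_n$ disjoint intervals of length $2\ell_n$. One of them,
$I_n=[x_n-\ell_n,x_n+\ell_n]$, satisfies
\[
\varepsilon_n:=\int_{I_n}h(x,t_n)\,dx\le CL_n\A(t_n)/s_n\to0 .
\]
For large $n$ there is a point of $I_n$ with $|\rho|\le\varepsilon_n$, and $q$ varies
on $I_n$ by at most $\varepsilon_n$. So $q(\cdot,t_n)$ is uniformly bounded on $I_n$,
and so are $\Pi_\pm$ for $k$ near $J$. Write $x_n=v(k_n)t_n$ with $k_n\in J$, and pass
to a subsequence with $k_n\to k_\infty\in J$.

\emph{Step 2: bounds near the real axis.} Fix $\delta>0$ with
$2\delta<\operatorname{dist}(J,0)$, and consider the upper half-disc of radius $2\delta$
centered at $k_n$. There $\log|\mu_\pm|$ is subharmonic. By Proposition \ref{bound} it
is at most $\log2$ on the diameter, and at most $\log2+C\A(t_n)$ on the arc. For
$|k-k_n|\le\delta$ the harmonic measure of the arc is at most $C\im k$. Hence
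\[
|\mu_\pm(x,t_n,k)|\le2\exp\big(C\A(t_n)\im k\big),\qquad x\in\R .
\]
From now on let $k=k_n+\kappa/s_n$. Since $\A(t_n)/s_n\to0$, the functions $\mu_\pm$
are bounded on compact subsets of $\{\im\kappa\ge0\}$, uniformly in $x$ and in large
$n$. Let $G_n,H_n,K_n$ denote $G,H,K$ at $(x_n,t_n)$, regarded as functions of
$\kappa$. They satisfy the hypotheses of Proposition \ref{weak}.

\emph{Step 3: $H_n$ and $K_n$ tend to zero.} Integrating \eqref{GHK} over the two
halves of $I_n$ gives
\begin{align*}
H_n&=e^{2i\lambda\ell_n}H(x_n+\ell_n)
+\int_{x_n}^{x_n+\ell_n}e^{2i\lambda(y-x_n)}\frac{V\mu_+}{2i\lambda}\,dy,\\
K_n&=e^{2i\lambda\ell_n}K(x_n-\ell_n)
+\int_{x_n-\ell_n}^{x_n}e^{2i\lambda(x_n-y)}\frac{V\mu_-}{2i\lambda}\,dy .
\end{align*}
Near $J$ we have $\im\lambda\ge c\im k$, because $d\lambda/dk=k/\lambda>0$ on $J$.
Thus for fixed $\kappa$ with $\im\kappa>0$,
\[
|H_n|+|K_n|\le C\big(e^{-2cL_n\im\kappa}+\varepsilon_n\big)\to0 .
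\]
By Proposition \ref{weak}, $H_n$ and $K_n$ tend to zero weakly in $L^2_{\rm loc}(\R)$.

\emph{Step 4: $G_n$ tends to zero.} For real $k$ we have $\Pi_+\sigma=\sigma\Pi_-^*$.
Applying $e^{i\theta}\Pi_+$ to \eqref{scat} therefore gives
\begin{equation}\label{key}
K_n=a\,\sigma H_n^*+b\,e^{2i\theta}G_n,\qquad\kappa\in\R .
\end{equation}
At $(x_n,t_n)$ the phase is $\theta=t_n\lambda(k)(v(k_n)+k)$, and by \eqref{phase} it
is stationary at $k_n$. By Taylor's formula, $\theta(k)-\theta(k_n)\to\alpha\kappa^2$
locally uniformly, for some $\alpha\in\R$. The numbers $e^{2i\theta(k_n)}$ have modulus
one. Also $a\to a(k_\infty)$ and $b\to b(k_\infty)\ne0$, locally uniformly in $\kappa$.
So \eqref{key} shows that $G_n\to0$ weakly in $L^2_{\rm loc}(\R)$. By Proposition
\ref{weak}, $G_n\to0$ for $\im\kappa>0$.

At $\kappa=i$ we now have $\mu_+=G_n+H_n\to0$, while $\mu_-$ stays bounded. Hence
\[
a(k_\infty)=\lim_{n\to\infty}a(k_n+i/s_n)
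=\lim_{n\to\infty}\frac z{2\lambda}\det(\mu_-,\mu_+)=0,
\]
which contradicts the choice of $J$.
\end{proof}

\section{The focusing KE equation with NZBCs: poles of arbitrary order}

\subsection{Multi-pole solutions and their area}

Let $q'$ and $q$ be two solutions, with Lax matrices $X',T'$ and $X,T$. We say that a
matrix $M(x,t,k)$ \emph{dresses $q'$ to $q$} if $M_x=XM-MX'$ and $M_t=TM-MT'$. If
moreover $M=\I+M_1/k+\cdots$ at infinity, the terms of order $k^0$ and $k^{-1}$ in the
first equation give
\begin{equation}\label{recon}
q=q'+2i(M_1)_{12},\qquad \rho=\rho'+2i\,\partial_x(M_1)_{11}.
\end{equation}

We recall the classical Darboux step \cite{ZS,TU}. Let $\xi$ be a nonzero solution of
the Lax pair of $q'$ at a point $k_1$ with $\eta=\im k_1>0$. Put
\begin{equation}\label{DT}
P=\frac{\xi\xi^\dagger}{|\xi|^2},\qquad B=(k-k_1)P+(k-k_1^*)(\I-P).
\end{equation}
Then $B$ dresses $q'$ to a new smooth solution $q$. Applying \eqref{recon} to $B/k$
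gives
\begin{equation}\label{step}
q=q'+4\eta P_{12},\qquad \rho=\rho'+4\eta\,\partial_xP_{11}.
\end{equation}

\begin{defn}
A \emph{multi-pole solution} is a solution obtained from a constant of modulus $q_0$
by finitely many Darboux steps, possibly none, at points of $\Omega$. The points may be
repeated, which allows poles of any order.
\end{defn}

\begin{prop}\label{bounded}
Every multi-pole solution satisfies $\sup_{t\in\R}\A(t)<\infty$. The bound depends
only on $q_0$ and on the list of points used.
\end{prop}

\begin{proof}
It suffices to show that one step preserves bounds for $\sup|q|$ and $\sup\A$. By
\eqref{step}, $|q|\le|q'|+2\eta$. The matrix $P_x$ is Hermitian and traceless, so
$\|P_x\|^2=(\partial_xP_{11})^2+|\partial_xP_{12}|^2$. Hence $h\le h'+4\eta\|P_x\|$.

Apply \eqref{split} to $q'$ and $\xi$, with $\lambda=\lambda(k_1)$, and put
$u=|\xi^+|$, $w=|\xi^-|$. Since $q'$ is bounded, $u^2+w^2\le C|\xi|^2$. Therefore
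\[
\|P_x\|=\frac{|\det(\xi,\xi_x)|}{|\xi|^2}
=\frac{2|\lambda|\,|\det(\xi^+,\xi^-)|}{|\xi|^2}\le C\,\frac{uw}{u^2+w^2}.
\]
The functions $u,w$ are locally Lipschitz and have no common zero. By \eqref{split},
both $|u_x+u\im\lambda|$ and $|w_x-w\im\lambda|$ are at most $h'(u+w)/(2|\lambda|)$
almost everywhere. So the angle $\vartheta=\arg(u+iw)\in[0,\pi/2]$ satisfies
\[
\vartheta_x=\frac{uw_x-wu_x}{u^2+w^2}
\ge2\im\lambda\,\frac{uw}{u^2+w^2}-\frac{h'}{|\lambda|}.
\]
As $\im\lambda>0$, integration over $\R$ gives
\[
\A(t)\le\A'(t)+\frac{C\eta}{\im\lambda}\Big(\frac\pi2+\frac{\A'(t)}{|\lambda|}\Big),
\]
where $\A'$ is the area of $q'$, and $C$ depends only on $q_0$, $k_1$ and $\sup|q'|$.
\end{proof}

\subsection{The reflectionless RH problem}

\begin{prop}\label{finite}
Let $q$ be admissible and reflectionless, and assume \eqref{moment}. Then $a$ has
finitely many zeros in $\Omega$ and none on its boundary, and $q$ is a multi-pole
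solution.
\end{prop}

\begin{proof}
\emph{Step 1: the zeros of $a$.} On $\Sigma$ we have $\psi_-=a\tilde\psi_+$, so
$a\ne0$ there. As $\lambda\to0$ along $\Sigma$, both $\psi_-$ and $\tilde\psi_+$ tend
to nonzero solutions, by Proposition \ref{jost} and \eqref{tilde}. The limits are the
same on the two banks. Hence $a$ has a finite nonzero limit along $\Sigma$. In $\Omega$
we have $a=O(1/\lambda)$ near $\lambda=0$, by \eqref{scat}. By the
Phragm\'en-Lindel\"of principle, $a$ is bounded near $\lambda=0$, and therefore has the
same limit from within $\Omega$. Since also $a\to1$ at infinity, $a$ has only finitely
many zeros $k_j\in\Omega$. Let $n_j$ be their orders.

\emph{Step 2: a rational dressing matrix.} Put
$\Psi_0=(e^{-i\theta}f_+,\,e^{i\theta}e_+)$ and
\[
M=(\psi_-/a,\ \psi_+)\,\Psi_0^{-1},\qquad k\in\Omega .
\]
This matrix dresses the constant $q_+$ to $q$ and has determinant $1$. By Proposition
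\ref{bound} it tends to $\I$ at infinity. On $\Sigma$ it equals
$(\tilde\psi_+,\psi_+)\Psi_0^{-1}$. By \eqref{tilde}, the change
$\lambda\mapsto-\lambda$ exchanges the columns of both $(\tilde\psi_+,\psi_+)$ and
$\Psi_0$, with the same scalar factors. So $M$ has equal values on the two banks. On
the real axis, \eqref{tilde} gives $M=\sigma M^*\sigma^{-1}$. Consequently
\begin{equation}\label{sym}
M(k)=\sigma M(k^*)^*\sigma^{-1}
\end{equation}
extends $M$ meromorphically to $\C\setminus\{0,\pm iq_0\}$. It is bounded near $0$.
Near $iq_0$ it is $O(1/\lambda)=O(|k-iq_0|^{-1/2})$, and likewise near $-iq_0$. These
three singularities are therefore removable, and $M$ is rational. Put
\[
D=pM,\qquad p(k)=\prod_j(k-k_j)^{n_j}(k-k_j^*)^{n_j}.
\]
Then $D$ is a monic matrix polynomial which satisfies \eqref{sym} and dresses $q_+$ to
$q$. The zeros of $\det D=p^2$ lie in $\Omega\cup\Omega^*$.

\emph{Step 3: factorization.} We follow the usual factorization of rational loops
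\cite{TU}. Let $D$ be any polynomial with these properties that dresses some $q'$ to
$q$. If it has degree $0$, then $q=q'$. Otherwise $\det D$, which is independent of
$(x,t)$, has a zero $k_1\in\Omega$. Choose a nonzero solution $\xi$ of the Lax pair of
$q'$ at $k_1$ such that $D(k_1)\xi=0$ at $(x,t)=(0,0)$. Since $D(k_1)\xi$ solves the
Lax pair of $q$, it vanishes identically. By \eqref{sym}, also
$D(k_1^*)\sigma\xi^*=0$, and $\sigma\xi^*$ is orthogonal to $\xi$. With $P$ and $B$ as
in \eqref{DT}, it follows that
\[
DB^{-1}=\frac{DP}{k-k_1}+\frac{D(\I-P)}{k-k_1^*}
\]
is a monic polynomial of lower degree. It has the same properties as $D$, and it
dresses the Darboux transform of $q'$ to $q$. Induction on the degree completes the
proof.
\end{proof}

In particular, the RH problem of \cite{YTL} for such a solution has no jump and
finitely many poles. This is the case solved there for poles of order one or two, and
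in \cite{YTL2} for all orders.

\subsection{The Liouville theorem}

\begin{thm}\label{main}
Let $q$ be an admissible solution satisfying \eqref{moment}. The following are
equivalent.
\begin{itemize}
\item[(a)] $\sup_{t\in\R}\A(t)<\infty$.
\item[(b)] $\liminf_{t\to+\infty}t^{-1/2}\A(t)=0$ and
$\liminf_{t\to-\infty}|t|^{-1}\A(t)=0$, or the same holds with the two time directions
exchanged.
\item[(c)] $q$ is reflectionless.
\item[(d)] $q$ is a multi-pole solution.
\end{itemize}
The implications {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)} hold without
\eqref{moment}.
\end{thm}

\begin{proof}
Clearly (a) implies (b). Under (b), Theorem \ref{cut} gives $b=0$ on both banks, and
Theorem \ref{real} gives $b=0$ on the real axis. This is (c). Proposition \ref{finite}
shows that (c) implies (d), and Proposition \ref{bounded} shows that (d) implies (a).
\end{proof}

For exponentially localized data the gap is wider, and the lower bound for the growth
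rate does not depend on the data.

\begin{cor}\label{universal}
Let $q$ be an admissible solution satisfying \eqref{expo}. Then either $q$ is a
multi-pole solution, or
\[
\liminf_{|t|\to\infty}\frac{\A(t)}{|t|}\ge\frac{8q_0^3}{3\sqrt3}.
\]
The second case occurs whenever $q(\cdot,0)$ is nonconstant and equals $q_\pm$ for all
large $\pm x$.
\end{cor}

\begin{proof}
By Proposition \ref{jost}, the second formula in \eqref{tilde} now defines
$\tilde\psi_+$ analytically for $|\im\lambda|<\epsilon/2$. So $\lambda b$ is analytic
in $z$ near the connected set $\partial\Omega$. If $b\equiv0$, Theorem \ref{main}
applies. Otherwise the zeros of $b$ are isolated, and \eqref{linear} holds for a dense
set of $y$ on each bank. The supremum of $4y(q_0^2-y^2)$ over such a set is
$8q_0^3/(3\sqrt3)$. Finally, Darboux steps preserve real analyticity in $x$, so a
multi-pole solution that is constant on a half-line is constant.
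\end{proof}

\section{Optimality of the exponent}

We now construct a solution with reflection whose area is of order $|t|^{1/2}$ on
average. The construction is the dressing method \cite{ZS}, and the upper bound comes
from the classical virial identity.

\begin{thm}\label{sharp}
There is an admissible solution satisfying \eqref{moment} which is not reflectionless
and for which
\begin{equation}\label{mean}
\int_{-\tau}^{\tau}\A(t)^2\,dt\le C\tau^2,\qquad\tau\ge1 .
\end{equation}
In particular $\liminf|t|^{-1/2}\A(t)$ is finite in each time direction. Thus in
Theorem \ref{main}(b), $o(|t|^{1/2})$ cannot be replaced by $O(|t|^{1/2})$.
\end{thm}

\begin{proof}
\emph{Step 1: the RH problem.} Fix a compact interval $J\subset(0,\infty)$ and a
nonzero smooth function $r_0$ supported in $J$. Put $r=\varepsilon r_0$ with
$\varepsilon>0$ small, and $\tilde r=r/(1+|r|^2)$. For $k\in J$ let
\[
Y=\Big(\frac z{2\lambda}\Big)^{1/2}(f_+,e_+)\in SU(2),\qquad
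\Phi_0=Ye^{-i\theta\sigma_3},\qquad
N=\Phi_0\begin{pmatrix}0&0\\1&0\end{pmatrix}\Phi_0^{-1}.
\]
Thus $N^2=0$, and $N$ is $e^{2i\theta}$ times a smooth function of $k$. With
$\Lambda=Y(1+|r|^2)^{\sigma_3}Y^{-1}$, define
\begin{equation}\label{jump}
W=(\I+r^*N^\dagger)(\I+rN)=(\I+\tilde rN)\,\Lambda\,(\I+\tilde r^*N^\dagger).
\end{equation}
We seek $M$ analytic off $J$, with $M^+=M^-W$ on $J$ and $M=\I+M_1/k+\cdots$ at
infinity.

We use the small-norm theory of \cite{BC}. Let $C_\pm$ be the boundary values of the
Cauchy transform on $\R$. Suppose that a jump factors as $(\I-w_-)^{-1}(\I+w_+)$, with
$w_\pm$ supported in $J$ and small in $L^\infty$. Then
\begin{equation}\label{BCeq}
m=\I+C_+(mw_-)+C_-(mw_+)
\end{equation}
has a unique solution $m\in\I+L^2$, given by a Neumann series. The RH problem is then
uniquely solvable, with
\[
M^+=m(\I+w_+),\qquad M_1=-\frac1{2\pi i}\int_J m(w_++w_-)\,dk .
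\]
Taking $w_+=rN$ and $w_-=r^*N^\dagger$, we see that $M_1$ is smooth and bounded on
$\R^2$.

We have $W_x=[X_+,W]$, $W_t=[kX_+,W]$ and $\det W=1$. So $(M_x+MX_+)M^{-1}$ and
$(M_t+kMX_+)M^{-1}$ are entire in $k$. By Liouville's theorem they equal
$X=X_++i[\sigma_3,M_1]$ and $kX-\partial_xM_1$. Since $W=W^\dagger$, the matrix $M_1$
is traceless and skew-Hermitian. Together with \eqref{recon}, this shows that the two
polynomials have the form \eqref{Lax}. Hence $M$ dresses $q_+$ to a solution $q$, with
\[
q=q_++2i(M_1)_{12},\qquad\rho=2i\,\partial_x(M_1)_{11}.
\]

\emph{Step 2: decay outside a cone.} Let $R(t)=C_0(1+|t|)$ with $C_0$ large, and let
$|x|\ge R(t)$. By \eqref{phase}, on $J$ the derivative $\partial_k\theta$ has the sign
of $x$ and modulus at least $c|x|$. All higher $k$-derivatives of $\theta$ are
$O(|x|)$. We write $O(|x|^{-\infty})$ for a quantity bounded by every negative power of
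$|x|$, uniformly in this region.

Let $x\ge R(t)$. Repeated integration by parts shows that $\int w_+e^{-i\zeta k}dk$ is
bounded by every negative power of $|x|+|\zeta|$ for $\zeta\le0$. The same holds for
$w_-$ and $\zeta\ge0$. So $\int w_\pm\,dk$ and $\|C_\mp w_\pm\|_{L^2}$ are
$O(|x|^{-\infty})$. By \eqref{BCeq}, so are $\|m-\I\|_{L^2}$ and $M_1$. A derivative
in $x$, $t$ or $k$ preserves the form of $w_\pm$ and costs at most one power of $|x|$.
Differentiating \eqref{BCeq} therefore gives the same bounds for all derivatives. In
particular $m\to\I$ uniformly in $k$.

Let $x\le-R(t)$. Let $\Delta=\I+\Delta_1/k+\cdots$ solve the RH problem with the jump
$\Lambda$. This jump is smooth, independent of $(x,t)$, and equal to
$\I+O(\varepsilon^2)$ with all derivatives. So $\Delta^\pm$ are smooth and uniformly
close to $\I$. By \eqref{jump}, the jump of $M\Delta^{-1}$ factors with
\[
w_-=\tilde r\,\Delta^-N(\Delta^-)^{-1},\qquad
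w_+=\tilde r^*\,\Delta^+N^\dagger(\Delta^+)^{-1}.
\]
The exponentials have been exchanged and $\partial_k\theta$ has changed sign, so the
previous argument applies to $M\Delta^{-1}$. With $c_+=0$ and $c_-=\Delta_1$, we
obtain
\begin{equation}\label{tail}
M_1-c_\pm=O(|x|^{-\infty})\qquad\text{for }\pm x\ge R(t),
\end{equation}
together with all derivatives. Hence $q$ tends rapidly to constants $q_\pm$, and
$|q_-|=q_0$ because $\rho\to0$. So $q$ is admissible and satisfies \eqref{moment}.

\emph{Step 3: reflection is present.} For $k\in J$, the first column $\xi$ of
$M^+\Phi_0$ solves \eqref{Lax}. As $x\to+\infty$ we have $M^+=\I+rN+o(1)$, so $\xi$ is
a nonzero multiple of $\tilde\psi_++r\psi_+$. As $x\to-\infty$ we have
$M^+=\Delta^+(\I+\tilde r^*N^\dagger)+o(1)$, and $N^\dagger$ annihilates the first
column of $\Phi_0$. So $e^{i\theta}\xi$ has a limit at $-\infty$. Expanding $\xi$ in
the basis $\psi_-,\sigma\psi_-^*$, we conclude that $\xi$ is a multiple of $\psi_-$.
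Thus $a\neq0$ and $b=ra$ on $J$, and $q$ is not reflectionless.

\emph{Step 4: the virial identity.} The quantities $\int\rho\,dx$ and
$E=\int(|q_x|^2-\rho^2)\,dx$ are conserved. The local conservation laws of mass and
momentum give
\[
\rho_{tt}=\partial_x^2\big(|q_x|^2-\tfrac14\rho_{xx}-\tfrac12\rho^2-q_0^2\rho\big).
\]
Hence $U(t)=\int x^2\rho\,dx$ satisfies
\[
U''(t)=\int\rho^2\,dx+2E-2q_0^2\int\rho\,dx .
\]
On the other hand, integration by parts on each half-line gives
\[
U(t)=-4i\sum_\pm\int_{\R_\pm}x\,(M_1-c_\pm)_{11}\,dx=O(1+t^2),
\]
by \eqref{tail} and the boundedness of $M_1$. Now use the identity
\[
\int_{-2\tau}^{2\tau}(2\tau-|t|)\,U''(t)\,dt=U(2\tau)+U(-2\tau)-2U(0).
\]
It gives $\int_{-\tau}^\tau\int\rho^2\,dx\,dt\le C\tau$ for $\tau\ge1$. The same bound
holds for $h^2$, since $\int h^2dx=E+2\int\rho^2dx$. Finally, \eqref{tail} and the
Cauchy-Schwarz inequality give $\A(t)^2\le CR(t)\int h^2dx+C$. This proves
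\eqref{mean}.
\end{proof}

\section{Conclusions and discussions}

In \cite{YTL} the soliton solutions of the focusing KE equation with NZBCs are obtained
by assuming that there is no reflection and that the poles are simple or double.
Theorem \ref{main} identifies the whole family, with poles of all orders, by a
condition on the solution alone: its area is bounded. Every other admissible solution
with a finite first moment has area at least $c|t|^{1/2}$ in one time direction, and
Theorem \ref{sharp} shows that this exponent cannot be raised. For exponentially
localized data, Corollary \ref{universal} gives linear growth in both directions,
whatever the discrete spectrum.

Some questions remain open. The lower bound in Theorem \ref{real} comes from a
compactness argument and has no explicit constant. The upper bound \eqref{mean} is
proved only as a time average, and we have no upper bound matching Corollary
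\ref{universal}. Without \eqref{moment}, a solution of bounded area is still
reflectionless, but we have not classified such solutions. They include the Peregrine
breather, and the analogy with \cite{HMM} suggests that there are others, with
eigenvalues accumulating at the branch point.

\end{document}
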